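\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}

\begin{document}
\title{Markov's topologization problem for limits of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a torsion-free group on three generators which is locally embeddable into finite groups (LEF), hence sofic, and has no non-discrete Hausdorff group topology. An explicit equation over this group has the identity as its only non-solution. More generally, every LEF group is a retract of an LEF group with this property that needs only two more generators. The construction uses classical small cancellation theory over amalgams and no Burnside-type machinery.
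\end{abstract}

\maketitle

\section{Introduction and main results}

Let $G$ be a group. A word $w\in G*\langle x\rangle$ defines an equation $w(x)=1$, whose solution set is closed in every Hausdorff group topology on $G$. These solution sets form a subbase for the closed sets of the \emph{Zariski topology} $\mathfrak Z_G$. The intersection of all Hausdorff group topologies on $G$ is the \emph{Markov topology} $\mathfrak M_G$, and the intersection of the precompact ones is the \emph{precompact Markov topology} $\mathfrak P_G$; see \cite{DS,SY}. Thus $\mathfrak Z_G\subseteq\mathfrak M_G\subseteq\mathfrak P_G$.

A group is \emph{topologizable} if it has a non-discrete Hausdorff group topology, that is, if $\mathfrak M_G$ is not discrete. Markov asked whether all infinite groups are topologizable, and he made the countable case a question about equations.

\begin{fact}[Markov \cite{Markov}]\label{markov}
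A countable group $G$ is non-topologizable if and only if $G\setminus\{1\}$ is a finite union of solution sets of equations over $G$.
\end{fact}

Uncountable non-topologizable groups were found by Shelah \cite{Shelah}, under the Continuum Hypothesis, and by Hesse \cite{Hesse}. Ol'shanskii \cite{Ol} obtained a countable one as a quotient of Adian's central extension of a free Burnside group. Later Klyachko and Trofimov \cite{KT} constructed a finitely generated torsion-free example, and Klyachko, Ol'shanskii and Osin \cite{KOO} constructed non-topologizable Tarski monsters. All these countable examples depend on the Novikov--Adian theory or on Ol'shanskii's graded diagrams.

On the other hand, an infinite countable group which is close enough to finite groups is topologizable. For residually finite groups the profinite topology shows this, and for locally finite groups it is a theorem of Belyaev \cite{Belyaev}. The standard common generalization of these two classes is due to Vershik and Gordon \cite{VG}. A group $G$ is \emph{locally embeddable into finite groups}, or \emph{LEF}, if every finite set $E\subseteq G$ has an injection into a finite group that preserves all equalities $gh=k$ with $g,h,k\in E$. Equivalently, $G$ embeds in an ultraproduct of finite groups. The finitely generated LEF groups are the limits of finite groups in the space of marked groups, and every LEF group is sofic.

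We show that Markov's question has a negative answer in this class. Write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Consider the following words in the variable $x$ with coefficients $a,c,t$, where $x'$ stands for $x^t$:
\begin{align}
v_k(x)&=x\,x'\,x\,c^{k}\,x'\,c^{-k}\,x\,c^{2k}\,x'\qquad(k\ge1),\label{eq:v}\\
r(x)&=\prod_{j=1}^{15}v_{2j-1}(x)\,\bigl(v_{2j}(x)^t\bigr)^{-1},\label{eq:r}\\
w(x)&=\bigl[\,r([x,c]),\ r([x,a])^a\,\bigr].\label{eq:w}
\end{align}

\begin{theorem}\label{main}
There is a torsion-free LEF group $G$, generated by three non-trivial elements $a,c,t$, in which $w(1)\ne1$ and $w(g)=1$ for all $g\neq1$. In particular, $G$ is an infinite finitely generated sofic group with no non-discrete Hausdorff group topology.
\end{theorem}

We know of no earlier proof that a countably infinite non-topologizable group can be LEF, or even sofic. Presenting a group as a limit of hyperbolic groups does not suffice for this, as hyperbolic groups need not be sofic \cite{ST}.

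Theorem \ref{main} is the case $H=\Z$ of a more general result.

\begin{theorem}\label{general}
Let $H$ be a group and let $a\in H\setminus\{1\}$. There is a group $G$, generated by its subgroup $H$ and two elements $c,t$ of infinite order, such that:
\begin{itemize}
\item[(i)] $w(1)\neq1$ and $w(g)=1$ for all $g\in G\setminus\{1\}$;
\item[(ii)] $H$ is a retract of $G$;
\item[(iii)] every finite subgroup of $G$ is conjugate into $H$;
\item[(iv)] if $H$ is LEF, then $G$ is LEF.
\end{itemize}
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}.

The difficulty with a relation required for every $x$ is that $x$ may itself contain long parts of other relators. This is what graded diagrams are designed to handle. We avoid the difficulty by ordering elements by their \emph{support} instead of their length. The group $G$ has the form $N\rtimes\langle t\rangle$, where $N$ is generated by $c$ and a two-sided sequence of copies of $H$, shifted by $t$. If $x$ needs exactly $n$ consecutive copies, then $r(x)$ lies in the subgroup generated by $n+2$ consecutive copies. That subgroup is a quotient of the amalgam of its two subgroups generated by $n+1$ consecutive copies. In this amalgam $r(x)$ has exactly $30$ syllables, however long $x$ is, and the classical condition $C'(1/6)$ holds. The same steps can be performed on finite groups, where Agol's theorem \cite{Agol} supplies finite quotients.

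Several ingredients come from earlier work. Shelah \cite{Shelah} used small cancellation over amalgams for his uncountable group. The passage in \eqref{eq:w} from an equation on a normal subgroup to an equation on the whole group follows \cite[Lemma 5]{KT}. Negatively curved complexes for small cancellation quotients of amalgams appear in Martin's paper \cite{Martin}, which develops an idea of Gromov, and the walls in Lemma \ref{rf} are those of Wise \cite{Wise}.

The paper is organized as follows. Section \ref{sec:cons} derives consequences of Theorem \ref{general}, including answers to two questions of Shakhmatov and Ya\~nez \cite{SY}. Section \ref{sec:poly} describes the quotients of amalgams that we use and the complexes on which they act. Section \ref{sec:tower} constructs the groups $W_n$ generated by $c$ and $n$ consecutive copies of $H$; its key statement is Lemma \ref{key}. Section \ref{sec:approx} approximates these groups by finite groups, compatibly with the shift. Section \ref{sec:proof} completes the proofs, and Section \ref{sec:questions} states what remains open.

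Throughout, a subgroup $U\le W$ is \emph{malnormal} if $U\cap gUg^{-1}=\{1\}$ for every $g\in W\setminus U$. Malnormality is transitive.

\section{Consequences for topologizability and for the class $\mathcal{PZ}$}\label{sec:cons}

Free groups are residually finite and hence LEF. Applying Theorem \ref{general} to them gives the following.

\begin{corollary}
For every infinite cardinal $\kappa$ there is a torsion-free LEF group of cardinality $\kappa$ whose Zariski topology is discrete.
\end{corollary}

The next remark shows that the approximation property in Theorem \ref{main} cannot be strengthened to local residual finiteness.

\begin{remark}
A countably infinite group $G$ whose finitely generated subgroups are residually finite is topologizable. If $G$ is locally finite, this is Belyaev's theorem. Otherwise, the coefficients of any finite list of equations lie in an infinite finitely generated subgroup. Its profinite topology is Hausdorff and non-discrete, so the solution sets cannot have union $G\setminus\{1\}$. Now Fact \ref{markov} applies.

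Finitely presented LEF groups are residually finite \cite{VG}. Hence no group as in Theorem \ref{main} is finitely presented.
\end{remark}

As in \cite{SY}, let $\mathcal{PZ}$ be the class of groups with $\mathfrak P_G=\mathfrak Z_G$, and let $\mathcal{PM}$ be the larger class of groups with $\mathfrak P_G=\mathfrak M_G$. Questions 7.4 and 7.6 of \cite{SY} ask whether every group is a quotient, respectively a subgroup, of a group in one of these classes. A group with discrete Zariski topology lies in $\mathcal{PZ}$, so Theorem \ref{general} answers both questions at once.

\begin{corollary}
Every group is a retract of a group in $\mathcal{PZ}$. The larger group can be chosen to inherit each of the following properties: finite generation, torsion-freeness and LEF.
\end{corollary}

\begin{remark}
The variant of \cite[Question 7.6]{SY} for normal subgroups has a negative answer. The symmetric group $S(\N)$ has trivial centre and only inner automorphisms, so it is a direct factor of any group $G$ in which it is normal. The topology of pointwise convergence therefore extends to a non-discrete Hausdorff group topology on $G$. Since $S(\N)$ has no precompact Hausdorff group topology \cite[Remark 7.1]{SY}, the topology $\mathfrak P_G$ is discrete. Thus $G\notin\mathcal{PM}$.
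\end{remark}

\section{Polygonal quotients of amalgams}\label{sec:poly}

Let $A*_CB$ be an amalgamated free product. The \emph{length} of an element is the number of syllables in its normal form. The Bass--Serre tree $T$ has the left cosets of $A$ and $B$ as vertices and the left cosets of $C$ as edges.

A \emph{corner} is an ordered pair of distinct edges with a common vertex. Every corner of $T$ has the form $(gC,gsC)$ with $s\in(A\cup B)\setminus C$, and we call $CsC$ its \emph{type}. Two corners lie in the same orbit exactly when they have the same type. The stabilizer of a corner of type $CsC$ is conjugate to $C\cap sCs^{-1}$.

\begin{definition}\label{def:sep}
Let $R$ be a family of words $s_1s_2\cdots s_{30}$, with $s_j\in A\setminus C$ for odd $j$ and $s_j\in B\setminus C$ for even $j$. We call $R$ \emph{separated} if:
\begin{itemize}
\item[(S1)] $C\cap sCs^{-1}=\{1\}$ for every syllable $s$ of a member of $R$;
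\item[(S2)] the double cosets $Cs_j^{\varepsilon}C$ are pairwise distinct as the member of $R$, the position $j$ and the sign $\varepsilon=\pm1$ vary.
\end{itemize}
\end{definition}

For the rest of this section, $R$ is separated, $K$ is its normal closure, and $P=(A*_CB)/K$.

A word $\rho=s_1\cdots s_{30}\in R$ translates the line $\ell_\rho\subseteq T$ through the edges $C,\ s_1C,\ s_1s_2C,\dots$. By (S2), the type of a corner on a translate of such a line determines the word, the direction, and the position modulo $30$. By (S1), this corner has trivial stabilizer. Consequently,
\begin{equation}\label{eq:lines}
\text{if $g\ell_\rho$ and $g'\ell_{\rho'}$ share a corner, then $\rho=\rho'$ and $g^{-1}g'\in\langle\rho\rangle$.}
\end{equation}

\begin{fact}[{\cite[Theorem V.11.2]{LS}}]\label{greendlinger}
If a symmetrized subset of an amalgam satisfies $C'(1/6)$, then every non-trivial element of its normal closure has a normal form containing more than half of one of its members.
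\end{fact}

\begin{lemma}\label{girth}
Every non-trivial element of $K$ has length greater than $15$. Hence $K$ acts freely on $T$, the groups $A$ and $B$ embed in $P$, and $A\cap B=C$ in $P$.
\end{lemma}

\begin{proof}
The symmetrization of $R$ consists of the weakly cyclically reduced conjugates of its members and their inverses. These have length $30$ or $31$.

Suppose that two of them begin with a common piece of length at least $3$. Then they have normal forms with the same first two syllables $y_1,y_2$. Both axes pass through $y_1C$ and $y_1y_2C$ in this order, so the two elements coincide by \eqref{eq:lines}. Thus pieces have length at most $2$, and Fact \ref{greendlinger} applies.
\end{proof}

Let $X$ be obtained from the graph $T/K$ by attaching one $30$-gon for each $K$-orbit of lines $g\ell_\rho$, along the closed path covered by these lines. Make every $30$-gon a regular hyperbolic polygon with angles $2\pi/3$. The group $P$ acts on $X$ by isometries. Denote by $o$ the image of the vertex $A$ of $T$.

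Since $K$ acts freely, the stabilizers of vertices and edges of $X$ are the conjugates of $A$, $B$ and $C$. For the same reason, corners of $X$ have types, which determine their orbits and stabilizers just as in $T$.

\begin{lemma}\label{complex}
\begin{itemize}
\item[(i)] The stabilizer in $P$ of each polygon is trivial.
\item[(ii)] The link of $o$ is the simplicial graph on $A/C$ in which $gC$ and $hC$ are adjacent if and only if $g^{-1}h\in Cs^{\pm1}C$ for some syllable $s\in A$ of a member of $R$. The same holds for $B$.
\item[(iii)] $X$ is a complete $\mathrm{CAT}(-1)$ space.
\item[(iv)] Every finite subgroup of $P$ is conjugate into $A$ or $B$.
\item[(v)] If $C$ is malnormal in $A$ and in $B$, then $A$ and $B$ are malnormal in $P$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:lines}, the stabilizer of $\ell_\rho$ is $\langle\rho\rangle\le K$, which gives (i).

The edges of the link of $o$ correspond to the lines $g\ell_\rho$ through the vertex $A$ of $T$. By \eqref{eq:lines}, at most one such line contains a given corner. This gives (ii).

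The fundamental group of $T/K$ is $K$, which is generated by the conjugates of $R$. Hence $X$ is simply connected. By (ii), each cycle in a vertex link has length at least $3\cdot2\pi/3=2\pi$. The link condition \cite[Chapter II.5]{BH} yields (iii).

A finite subgroup of $P$ fixes a point of $X$ \cite[Corollary II.2.8]{BH}, so (iv) follows from (i).

For (v), let $g\in P\setminus A$. The geodesic $[o,go]$ either meets the interior of a polygon or is an edge path of even positive length. An element of $A\cap gAg^{-1}$ fixes this geodesic pointwise. It therefore stabilizes a polygon or a corner, and so it is trivial. The argument for $B$ is the same.
\end{proof}

\begin{fact}[Bergeron and Wise {\cite[Theorem 1.4]{BW}}]\label{bw}
Let $\Gamma$ be a hyperbolic group. Suppose that any two distinct points of $\partial\Gamma$ lie in distinct components of $\partial\Gamma\setminus\partial L$ for some quasiconvex codimension-one subgroup $L$. Then $\Gamma$ acts properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
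\end{fact}

\begin{fact}[Agol {\cite[Theorem 1.1]{Agol}}, Haglund and Wise \cite{HW}]\label{agol}
A hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex is virtually special, and hence residually finite.
\end{fact}

\begin{lemma}\label{rf}
If $A$, $B$ and $R$ are finite, then $P$ is residually finite.
\end{lemma}

\begin{proof}
If $R$ is empty, then $P$ is virtually free, so assume that it is not. The complex $X$ is locally finite and $P$ acts properly and cocompactly. Hence $P$ is hyperbolic.

In each polygon draw the segments joining the midpoints of opposite sides, and glue segments along common endpoints. Call the connected graphs so obtained \emph{walls}. Two segments with a common endpoint make the angle $\pi$ there, so every wall embeds in $X$ as a convex tree. It has a two-sided neighbourhood, and so it separates the simply connected space $X$ into two parts. Each edge meets exactly one wall. Hence the stabilizer of a wall acts on it cocompactly and is quasiconvex.

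The components of the complement of all walls are bounded, so every geodesic line $\gamma$ meets a wall. If $\gamma$ runs along this wall, then it crosses another one at the centre of a polygon. In either case $\gamma$ crosses some wall transversally. The distance to that wall is a convex function on $\gamma$ with a single zero, so it tends to infinity in both directions.

The two ends of $\gamma$ lie on opposite sides of the wall. Its stabilizer therefore has codimension one, and its limit set separates the endpoints of $\gamma$. Facts \ref{bw} and \ref{agol} finish the proof.
\end{proof}

\section{The groups $W_n$}\label{sec:tower}

Fix a group $H$ and an infinite cyclic group $Z=\langle c\rangle$. We construct groups $W_0\le W_1\le\cdots$ and monomorphisms $\alpha\colon W_{n-1}\to W_n$, each extending the previous one, such that
\begin{equation}\label{eq:mal}
W_{n-1}\text{ and }\alpha(W_{n-1})\text{ are malnormal in }W_n\qquad(n\ge1).
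\end{equation}
In particular, $Z$ will be malnormal in every $W_n$.

Start with $W_0=Z$, $W_1=Z*H$ and $\alpha(c)=c$. For $m\geq1$, call an element of $W_m$ \emph{new} if it lies outside $W_{m-1}\cup\alpha(W_{m-1})$. Conjugation by $Z$ preserves the set of new elements of $W_m$. In this section $v_k(x)$ denotes the value of \eqref{eq:v} with $x'=\alpha(x)$.

Suppose that $W_n$ has been constructed, where $n\ge1$. Put $A=W_n$. Let $B$ be another copy of $W_n$, with an isomorphism $\alpha\colon W_n\to B$. Form the amalgam $A*_CB$ by identifying, for each $u\in W_{n-1}$, the element $\alpha(u)$ already defined in $A$ with the element $\alpha(u)$ of $B$. Thus $C=\alpha(W_{n-1})$, and $C$ is malnormal in both factors by \eqref{eq:mal}.

Let $R_1=\emptyset$. For $n\ge2$, let $R_n$ consist of the words
\begin{equation}\label{eq:relator}
\prod_{j=1}^{15}v_{2j-1}(x)\;\alpha\bigl(v_{2j}(x)\bigr)^{-1},
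\end{equation}
where $x$ runs through representatives of the $Z$-conjugacy classes of new elements of $W_{n-1}$. The factors of \eqref{eq:relator} lie alternately in $A$ and $B$. Define $W_{n+1}$ as the quotient of $A*_CB$ by the normal closure of $R_n$.

If $R_n$ is separated, then Lemmas \ref{girth} and \ref{complex}(v) show that $A$ and $B$ are malnormal subgroups of $W_{n+1}$, so the construction can continue. The next lemma provides the inductive step.

\begin{lemma}\label{key}
Suppose that $R_1,\dots,R_m$ are separated, where $m\geq 1$. Let $V$ be either of the subgroups $W_m$ and $\alpha(W_m)$ of $W_{m+1}$. Let $x,y$ be new elements of $W_m$, let $k,l\ge1$, and let $\varepsilon=\pm1$. Then:
\begin{itemize}
\item[(i)] $v_k(x)\notin V$;
\item[(ii)] if $v_l(y)^\varepsilon\in V\,v_k(x)\,V$, then $\varepsilon=1$, $k=l$ and $y=x^d$ for some $d\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
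Let $A*_CB$ be the amalgam defining $W_{m+1}$, so that $V\in\{A,B\}$ and $Z\le C$. Since $x$ and $y$ are new, we have $x,y\in A\setminus C$ and $x',y'\in B\setminus C$.

Delete from $v_k(x)$ the initial letter $x$ if $V=A$, and the final part $c^{2k}x'$ if $V=B$. What remains is an element
\[
u=z_1c^{p_1}z_2c^{p_2}z_3c^{p_3}z_4c^{p_4}z_5
\]
of the same double coset of $V$. Here $z_1=z_3=z_5\notin V$, $z_2=z_4\in V\setminus C$, and $\{z_1,z_2\}=\{x,x'\}$. The exponent vector $(p_1,p_2,p_3,p_4)$ is $(0,k,-k,2k)$ if $V=A$ and $(0,0,k,-k)$ if $V=B$. Hence
\begin{equation}\label{eq:p}
(p_3-p_1,\ p_4-p_2)=\sigma\cdot(k,-k),
\end{equation}
where the sign $\sigma$ depends only on $V$. For every $g\in V$ the element $ug^{-1}$ has length $5$ or $6$, so Lemma \ref{girth} gives (i).

Do the same with $v_l(y)$, and raise the result to the power $\varepsilon$. This gives
\[
\bar u=\bar z_1c^{q_1}\bar z_2c^{q_2}\bar z_3c^{q_3}\bar z_4c^{q_4}\bar z_5,
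\]
with $\bar z_1=\bar z_3=\bar z_5$ and $\bar z_2=\bar z_4$. Inversion reverses the exponent vector and changes its sign, so
\begin{equation}\label{eq:q}
(q_3-q_1,\ q_4-q_2)=\varepsilon\sigma\cdot(l,-l).
\end{equation}

Under the assumption of (ii), we have $\bar u=gug'$ in $W_{m+1}$ for some $g,g'\in V$. This relation has length at most $12$, so it holds in $A*_CB$ by Lemma \ref{girth}. Comparing lengths shows that $g,g'\in C$. Put $p_5=q_5=0$. The normal form theorem provides $d_0,\dots,d_5\in C$ such that $\bar z_ic^{q_i}=d_{i-1}^{-1}z_ic^{p_i}d_i$ for $1\le i\le5$. Equivalently,
\begin{equation}\label{eq:de}
\bar z_i=d_{i-1}^{-1}z_ie_i,\qquad\text{where } e_i=c^{p_i}d_ic^{-q_i}\in C.
\end{equation}
Since $C$ is malnormal in both factors,
\begin{equation}\label{eq:unique}
\text{for $z\in(A\cup B)\setminus C$, the map $(d,e)\mapsto d^{-1}ze$ is injective on $C\times C$.}
\end{equation}
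Comparing \eqref{eq:de} for $i$ and $i+2$, we obtain $d_0=d_2=d_4$, $d_1=d_3$, $e_1=e_3$ and $e_2=e_4$. The definition of $e_i$ now gives
\[
d_i^{-1}\,c^{\,p_{i+2}-p_i}\,d_i=c^{\,q_{i+2}-q_i}\qquad(i=1,2).
\]
The exponents on the left are non-zero by \eqref{eq:p}, and $Z$ is malnormal in $W_m$. Hence $d_1,d_2\in Z$, and the exponents on the two sides agree. By \eqref{eq:p} and \eqref{eq:q}, this means that $\varepsilon=1$ and $k=l$.

It follows that $p_i=q_i$, and so $e_1=d_1$ and $e_2=d_2$. The cases $i=1,2$ of \eqref{eq:de} now read
\[
y=d^{-1}xe,\qquad y'=e^{-1}x'd,
\]
where $d,e$ are $d_1,d_2$ in some order. Applying $\alpha$ to the first equality gives $y'=d^{-1}x'e$. By \eqref{eq:unique}, $d=e$, and therefore $y=x^d$.
\end{proof}

\begin{corollary}\label{cor:tower}
Every $R_n$ is separated. Hence all the groups $W_n$ are defined, they satisfy \eqref{eq:mal}, and $W_n\cap\alpha(W_n)=\alpha(W_{n-1})$ for $n\ge1$.
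\end{corollary}

\begin{proof}
Suppose that $R_1,\dots,R_m$ are separated, and consider $R_{m+1}$. The amalgamated subgroup is $\alpha(W_m)$ in the first factor and the copy of $W_m$ in the second. Apply Lemma \ref{key} with $V=\alpha(W_m)$ to the syllables in odd positions, and with $V=W_m$ to those in even positions. It shows that the syllables lie outside the amalgamated subgroup and satisfy (S2). Condition (S1) follows from \eqref{eq:mal}. The last assertion is part of Lemma \ref{girth}.
\end{proof}

\section{Approximation by finite groups}\label{sec:approx}

A subgroup of a finite group is rarely malnormal. We therefore require malnormality in a finite model only with respect to the elements being modelled.

\begin{definition}\label{def:tight}
Let $U\le W\le W^*$ and $U\le U^*\le W^*$. We say that $U$ is \emph{tight in $W$ relative to $U^*$} if:
\begin{itemize}
\item[(T1)] $W\cap U^*gU^*=UgU$ for every $g\in W$;
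\item[(T2)] $U^*\cap gU^*g^{-1}=\{1\}$ for every $g\in W\setminus U$.
\end{itemize}
\end{definition}

Note that (T1) implies $W\cap U^*=U$, and (T2) implies that $U$ is malnormal in $W$.

Below, a star denotes the ultraproduct with respect to a fixed ultrafilter on the set of indices $i$. ``Almost all $i$'' refers to this ultrafilter.

\begin{theorem}\label{transfer}
Let $A_i*_{C_i}B_i$ be amalgams of finite groups. Let $A\le A^*$ and $B\le B^*$ have a common subgroup $C\le C^*$ which is tight in both of them relative to $C^*$. Let $R$ be a finite separated family in $A*_CB$, and let $P$ be the corresponding quotient.

Then there are residually finite quotients $P_i$ of $A_i*_{C_i}B_i$, in which $A_i$ and $B_i$ embed, such that the inclusions of $A$ and $B$ extend to an embedding $P\to P^*$. Moreover, $A$ and $B$ are tight in $P$ relative to $A^*$ and $B^*$.
\end{theorem}

\begin{proof}
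Choose representatives for the finitely many syllables occurring in $R$. They give a family $R_i$ of words in $A_i*_{C_i}B_i$. By (T1) and (T2), this family is separated for almost all $i$. For the remaining indices, replace it by the empty family.

Let $P_i$ be the quotient defined by $R_i$. It is residually finite by Lemma \ref{rf}, and it contains $A_i$ and $B_i$ by Lemma \ref{girth}. There is a natural homomorphism $\varphi\colon P\to P^*$ extending the inclusions.

Let $X$ and $X_i$ be the complexes of Section \ref{sec:poly} for $P$ and $P_i$. Send the base vertices, the base edge and the polygon of each $\rho\in R$ to their counterparts in the complexes $X_i$. This extends to a $\varphi$-equivariant map $f$ from the set of cells of $X$ to the ultraproduct of the sets of cells of $X_i$. Choose a representative $(f_i(\sigma))$ of each $f(\sigma)$.

If $Y$ is a finite subcomplex of $X$, then for almost all $i$ we obtain a combinatorial map $f_i\colon Y\to X_i$ which is isometric on each cell. By Lemma \ref{complex}(ii), (T1) and equivariance, the following holds:
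\begin{itemize}
\item[($*$)] If $L$ is a finite full subgraph of the link of a vertex $v$ of $X$, then for almost all $i$ the map $f_i$ embeds $L$ as a full subgraph of the link of $f_i(v)$.
\end{itemize}

\begin{claim}\label{geodesic}
If $\gamma$ is a geodesic segment in $X$, then $f_i\circ\gamma$ is a geodesic in $X_i$ for almost all $i$.
\end{claim}

\begin{proof}
The segment $\gamma$ is a finite concatenation of segments inside cells. Since $X_i$ is $\mathrm{CAT}(-1)$, it suffices to show that $f_i\circ\gamma$ makes an angle at least $\pi$ at each of the finitely many transition points.

At an interior point of an edge, $\gamma$ passes between two distinct polygons. By ($*$) their images are distinct for almost all $i$, so the angle is preserved.

At a vertex $v$, choose a finite full subgraph $L$ of the link containing the two directions of $\gamma$, and let $i$ satisfy ($*$). Consider an embedded path in the link of $f_i(v)$ with both endpoints in $f_i(L)$. If it leaves the full subgraph $f_i(L)$, then it contains two whole edges and has length at least $4\pi/3$. Hence a path of length less than $\pi$ between the image directions would lie in $f_i(L)$. It would pull back to such a path in $L$, which is impossible because $\gamma$ is a geodesic.
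\end{proof}

Claim \ref{geodesic} shows that $f$ is injective on vertices. An element of $\ker\varphi$ therefore fixes $o$ and lies in $A$, where $\varphi$ is injective. Thus $\varphi$ is an embedding, and we regard $P$ as a subgroup of $P^*$. The stabilizer of $f(o)$ in $P^*$ is $A^*$.

\begin{claim}\label{rigid}
If $g\in P\setminus A$, $h\in P$, $b\in A^*$ and $b\,f(go)=f(ho)$, then $b\in A$.
\end{claim}

\begin{proof}
Let $\gamma=[o,go]$ and $\gamma'=[o,ho]$, and let $(b_i)$ represent $b$. By Claim \ref{geodesic} and uniqueness of geodesics, $b_i\circ f_i\circ\gamma=f_i\circ\gamma'$ for almost all $i$.

If $\gamma$ meets the interior of a polygon $\sigma$, then the corresponding point of $\gamma'$ is interior to a polygon $\sigma'$, and $b\,f(\sigma)=f(\sigma')$. Otherwise $\gamma$ and $\gamma'$ are edge paths of length at least $2$. A polygon has only finitely many corners, so in both cases there are corners $\kappa,\kappa'$ of $X$ with $b\,f(\kappa)=f(\kappa')$.

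Let $CsC$ and $Cs'C$ be the types of $\kappa$ and $\kappa'$. Then $s$ and $s'$ lie in the same factor, and $C^*sC^*=C^*s'C^*$. By (T1) the two types coincide, so $\kappa'=p\kappa$ for some $p\in P$. The element $p^{-1}b$ fixes $f(\kappa)$. The stabilizer of $f(\kappa)$ is conjugate to $C^*\cap sC^*s^{-1}$, which is trivial by (T2). Hence $b=p$. Finally, $f(po)=b\,f(o)=f(o)$, so $p\in A$.
\end{proof}

We now check that $A$ is tight in $P$. Let $g,h\in P$ and $h\in A^*gA^*$. Then $f(ho)=b\,f(go)$ for some $b\in A^*$. If $g\in A$, then $f(ho)=f(o)$, so $h\in A$. If $g\notin A$, then $b\in A$ by Claim \ref{rigid}, so $ho=bgo$ and $h\in AgA$. This proves (T1).

Next let $g\in P\setminus A$ and $b\in A^*\cap gA^*g^{-1}$. Claim \ref{rigid} with $h=g$ gives $b\in A$, and then $bgo=go$. Thus $b\in A\cap gAg^{-1}$, which is trivial by Lemma \ref{complex}(v). This proves (T2). The argument for $B$ is the same.
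\end{proof}

By a \emph{triple} $(W,U,\alpha)$ we mean a group $W$, a subgroup $U$, and a monomorphism $\alpha\colon U\to W$.

\begin{definition}\label{def:approx}
Given a triple $(W,U,\alpha)$, consider the following list of conditions on a triple $(F,U',\alpha')$ and a map $g\mapsto\bar g$ from $W$ to $F$. In (c) and (d), the pair $(V,V')$ is either $(U,U')$ or $(\alpha(U),\alpha'(U'))$.
\begin{itemize}
\item[(a)] $\overline{gh}=\bar g\bar h$ for $g,h\in W$, and $\bar g\ne1$ for $g\ne1$.
\item[(b)] $\bar u\in U'$ and $\alpha'(\bar u)=\overline{\alpha(u)}$ for $u\in U$.
\item[(c)] $\bar h\notin V'\bar gV'$ whenever $h\notin VgV$.
\item[(d)] $V'\cap\bar gV'\bar g^{-1}=\{1\}$ whenever $g\notin V$.
\end{itemize}
We call $(W,U,\alpha)$ \emph{approximable} if every finite set of instances of these conditions can be satisfied with $F$ finite.
\end{definition}

By \L o\'s's theorem, $(W,U,\alpha)$ is approximable exactly when it embeds in an ultraproduct $(F^*,U^*,\alpha^*)$ of finite triples so that $U$ and $\alpha(U)$ are tight relative to $U^*$ and $\alpha^*(U^*)$.

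\begin{remark}\label{rem:rf}
In Definition \ref{def:approx} it is enough to find $F$ residually finite with $U'$ finite. Indeed, apart from equalities and memberships, finitely many of the conditions then assert only that finitely many elements of $F$ are non-trivial. Pass to a finite quotient which keeps these elements non-trivial and is injective on $U'$ and on $\alpha'(U')$.
\end{remark}

\begin{corollary}\label{cor:approx}
If $H$ is LEF, then $(W_n,W_{n-1},\alpha)$ is approximable for every $n\ge1$.
\end{corollary}

\begin{proof}
Embed $Z$ and $H$ in ultraproducts $A^*$ and $B^*$ of finite groups over the same ultrafilter. Apply Theorem \ref{transfer} with trivial amalgamated subgroups and $R=\emptyset$. The triples $(P_i,A_i,\mathrm{id})$ and Remark \ref{rem:rf} show that $(W_1,W_0,\alpha)$ is approximable.

Suppose that $(W_n,W_{n-1},\alpha)$ is embedded as above in an ultraproduct of finite triples $(F_i,U_i,\alpha_i)$. Put $A_i=F_i$, and let $\beta_i\colon A_i\to B_i$ be an isomorphism onto a new copy. Amalgamate $A_i$ and $B_i$ by identifying $\alpha_i(u)$ with $\beta_i(u)$ for $u\in U_i$. These amalgams satisfy the hypotheses of Theorem \ref{transfer} for the amalgam $A*_CB$ that defines $W_{n+1}$.

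For a finite set $R\subseteq R_n$, let $P_R$ be the corresponding quotient of $A*_CB$. Theorem \ref{transfer} embeds $(P_R,A,\alpha)$ in the ultraproduct of the triples $(P_i,A_i,\beta_i)$, with $A$ and $B$ tight. By Remark \ref{rem:rf}, the triple $(P_R,A,\alpha)$ is approximable.

The group $W_{n+1}$ is the direct limit of the groups $P_R$. Take finitely many conditions from Definition \ref{def:approx} for $(W_{n+1},W_n,\alpha)$. Lift the elements involved to $P_R$, lifting elements of $A\cup B$ to themselves. For large enough $R$, the lifts satisfy the finitely many product relations involved. Statements of the forms $g\neq1$, $h\notin VgV$ and $g\notin V$ pass automatically from a quotient to lifts. Our conditions are thus among the conditions for $(P_R,A,\alpha)$, and so they can be satisfied in a finite triple.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:proof}

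Let $W=\bigcup_nW_n$. Then $\alpha$ is an injective endomorphism of $W$, and we form the ascending HNN extension
\[
G=\langle\,W,\ t\mid u^t=\alpha(u)\text{ for all }u\in W\,\rangle.
\]
It is generated by $H$, $c$ and $t$, and $t$ commutes with $c$. We have $G=N\rtimes\langle t\rangle$, where $N=\bigcup_{k\ge0}t^kWt^{-k}$. The subgroup $Z$ is malnormal in $W$, and therefore in $N$.

\begin{lemma}\label{law}
We have $r(1)=c^{-30}$, and $r(x)=1$ for every $x\in N\setminus Z$.
\end{lemma}

\begin{proof}
The first assertion follows from $v_k(1)=c^{2k}$.

For $d\in\langle c,t\rangle$ we have $r(x^d)=r(x)^d$. By induction on $n$, every element of $W_n\setminus Z$ has the form $\alpha^k(y)$, where $k\geq0$ and $y$ is a new element of some $W_m$. Hence every $x\in N\setminus Z$ is conjugate under $\langle c,t\rangle$ to one of the representatives used in \eqref{eq:relator}. For such a representative, $r(x)$ is a relator.
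\end{proof}

\begin{lemma}\label{commutators}
If $g\in G\setminus\{1\}$, then $[g,c]$ or $[g,a]$ lies in $N\setminus Z$.
\end{lemma}

\begin{proof}
Both commutators lie in $N$. Suppose that both lie in $Z$, and write $g=t^kx$ with $x\in N$. Then $[g,c]=x^{-1}c^{-1}xc$, so $x\in Z$ by malnormality. Thus $g=t^kc^l$, and $g$ centralizes $Z$. It follows that $[g^{-1},a]\in Z$ as well, so we may assume that $k\ge0$.

If $k=0$, then $l\neq0$, and $[c^l,a]\notin Z$ in the free product $Z*H$. If $k>0$, then $a^g\in\alpha(W)$, and hence $a=a^g[g,a]\in\alpha(W)$. However, repeated use of $W_n\cap\alpha(W_n)=\alpha(W_{n-1})$ gives $W_1\cap\alpha(W)=Z$. This contradicts $a\in H\setminus\{1\}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}:}
(i) If $g\ne1$, then $r([g,c])=1$ or $r([g,a])=1$ by Lemmas \ref{law} and \ref{commutators}. Hence $w(g)=1$. On the other hand, $w(1)=[c^{-30},a^{-1}c^{-30}a]$ is a non-trivial element of $Z*H$.

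\medskip
(ii) Let $\pi\colon W_1\to H$ be the retraction with $\pi(c)=1$. Extend it inductively to the amalgam defining $W_{n+1}$ by the rule $\pi\circ\alpha=\pi$. Since $\pi(v_k(x))=\pi(x)^6$ for every $k$, the extension kills the relators \eqref{eq:relator}. So $\pi$ is defined on $W$, and it extends to $G$ by $\pi(t)=1$.

\medskip
(iii) A finite subgroup of $G$ lies in $N$, so it is conjugate into some $W_n$. By Lemma \ref{complex}(iv) and induction, it is conjugate in $G$ into $W_1=Z*H$, and hence into $H$.

\medskip
(iv) Let $H$ be LEF, and let $E\subseteq G$ be finite. The group $G$ is the direct limit of the HNN extensions
\[
G_n=\langle\,W_n,\ t\mid u^t=\alpha(u)\text{ for all }u\in W_{n-1}\,\rangle.
\]
For large $n$ we can therefore lift $E$ to $G_n$ so that two things hold. First, all equalities $gh=k$ in $E$ hold for the lifts. Second, for distinct lifts $g$ and $h$, the element $g^{-1}h$ either has non-zero exponent sum in $t$ or is conjugate to a non-trivial element of $W_n$.

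By Corollary \ref{cor:approx}, $(W_n,W_{n-1},\alpha)$ embeds in an ultraproduct of finite triples $(F_i,U_i,\alpha_i)$. Let $L_i$ be the HNN extension of $F_i$ along $\alpha_i$, with stable letter $t_i$. The embedding of $W_n$ extends, by $t\mapsto(t_i)$, to a homomorphism $G_n\to L^*$. This homomorphism is injective on $W_n$ and preserves the exponent sum in the stable letter. It is therefore injective on the lifts of $E$.

Consequently, for some $i$ there is an injection $E\to L_i$ preserving all products within $E$. The group $L_i$ is an HNN extension of a finite group, so it is virtually free and hence residually finite. Composing with a suitable finite quotient of $L_i$, we conclude that $G$ is LEF.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Apply Theorem \ref{general} to $H=\langle a\rangle\cong\Z$. The group $G=\langle a,c,t\rangle$ is torsion-free by (iii) and LEF by (iv). By (i), the set $G\setminus\{1\}$ is closed in every Hausdorff group topology on $G$. Every such topology is therefore discrete.
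\qed

\section{Two questions}\label{sec:questions}

The groups constructed here contain non-abelian free subgroups, so our results leave the amenable case of the countable problem unsettled.

\begin{question}
Is there a countably infinite non-topologizable amenable group? Can such a group be elementary amenable?
\end{question}

By Fact \ref{markov} and Belyaev's theorem, a positive answer would yield a finitely generated example.

The finite groups that approximate the group of Theorem \ref{main} satisfy $w(g)=1$ for all non-trivial $g$ in a large ball. Our proof says nothing about their other elements.

\begin{question}
Are there arbitrarily large finite groups with equations of uniformly bounded length whose only non-solution is the identity?
\end{question}

\end{document}
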